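\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=21 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{array,tabularx}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Z}{\mathbb{Z}}

\title{Inverse limits of free profinite groups of finite rank}
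\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limits of surjective inverse systems of free profinite groups of finite rank. They are the free groups of finite rank and the groups for which every finite embedding problem is solvable. In particular, such a limit need not be free. This answers an open question in the book of Ribes and Zalesskii.
\end{abstract}

\maketitle

\section{Introduction}

Is an inverse limit of free groups, taken along surjective transition maps, again free? For pro-$p$ groups and profinite groups, the known answers are collected in the table below. The references are to the book \cite{RZ} of Ribes and Zalesskii.

\vspace{4mm}

\noindent
{\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{c|>{\centering\arraybackslash}X|>{\centering\arraybackslash}p{5.2cm}}
 & Surjective inverse system & Limit \\ \hline
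1 & Free pro-$p$ groups of any rank, any index set & Free (Thm.~7.7.4) \\ \hline
2 & Free profinite groups of finite rank, countable index set & Free (Thm.~3.5.15) \\ \hline
3 & Free profinite groups on the finite subsets of a fixed set, with transition maps that delete basis elements & Free (Cor.~3.3.10) \\ \hline
4 & Free profinite groups of any rank, any index set & Not always free (Ex.~9.1.14) \\ \hline
5 & Free profinite groups of finite rank, any index set & ?
\end{tabularx}}

\vspace{4mm}

The last row is Open Question 9.5.2 in \cite{RZ}. Bar-On \cite{BarOn} records it as open, also for free pro-$\cC$ groups, and refers for it to Mel'nikov's note \cite{Melnikov} from 1980. We show that the answer is negative, and we identify all the groups that arise in row 5.

A profinite group is called \emph{$\omega$-free} if all its finite embedding problems are solvable. By Iwasawa's theorem \cite{Iwasawa}, an $\omega$-free group of countable rank is free. In uncountable rank this is known to fail (see \cite{Jarden}).

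\begin{theoremA}[Theorems \ref{theo: main} and \ref{theo: many}]
A profinite group is the limit of a surjective inverse system of free profinite groups of finite rank if and only if it is free of finite rank or $\omega$-free. For every uncountable cardinal $\kappa$ there are $2^\kappa$ pairwise non-isomorphic limits of this kind that have rank $\kappa$ and are not free.
\end{theoremA}

The first statement holds for pro-$\cC$ groups, where $\cC$ is any non-trivial variety of finite groups. It follows that the pro-$\cC$ version of the question has a positive answer exactly when $\cC$ consists of $p$-groups for a single prime $p$ (Corollary \ref{cor: varieties}). We also give a condition on the system that does characterize freeness (Proposition \ref{prop: free}).

The difficulty in Theorem A is to make the system directed. An $\omega$-free group has plenty of free quotients of finite rank, but two of them need not be dominated by any finitely generated quotient (Example \ref{ex: not directed}). So uncountably many quotients have to be chosen in a coordinated way. We do this by means of a structure theorem that holds for every projective profinite group $G$. We attach to $G$ a partially ordered set $X$ and, to every lower subset $S$ of $X$, a projective quotient $G_S$ of $G$. The number of generators of $G_S$ is subadditive in $S$, and the elements of $X$ have an exchange property. If $G$ is $\omega$-free and $S$ is maximal such that $G_S$ is generated by $n$ elements, the exchange property forces $G_S$ to be free of rank $n$. The structure theorem also yields a profinite counterpart of the Govorov--Lazard theorem on flat modules \cite{Lazard}.

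\begin{theoremB}[Theorem \ref{theo: projective}]
Every projective profinite group is the limit of a surjective inverse system of universal Frattini covers of finite groups. A profinite group is projective if and only if it is the limit of a, not necessarily surjective, inverse system of free profinite groups of finite rank.
\end{theoremB}

Three ideas in the proof come from elsewhere. Refining a transfinite chain to a distributive lattice is the idea of Hill's lemma in the theory of abelian groups \cite{Hill}. The construction of compatible sections in Lemma \ref{lemma: tight} is the usual induction over matching objects in a Reedy diagram \cite[Ch.~15]{Hirschhorn}. The elementary facts on chief factors in Lemma \ref{lemma: chief} belong to the theory of crowns, which goes back to Gasch\"utz \cite{Gaschuetz}. A general analysis of epimorphisms of profinite groups in terms of indecomposable ones has recently been given by Haran \cite{Haran}; we do not use its results.

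\medskip

The article is organized as follows. Section \ref{sec: prelim} contains what we need about free groups, Frattini covers and chief factors. In Section \ref{sec: structure} we construct the quotients $G_S$ and prove Theorem B. Theorem A and its consequences are established in Section \ref{sec: main}.

\section{Preliminaries and Notation}\label{sec: prelim}

We fix a \emph{variety} $\cC$ of finite groups, i.e., a class closed under subgroups, quotients and finite direct products, and we assume that $\cC$ contains a non-trivial group. The case of main interest is the class of all finite groups. From now on ``group'' means ``pro-$\cC$ group''. Subgroups are closed, morphisms are continuous and generation is understood topologically. Inverse systems are indexed by directed sets.

\subsection{Free and projective groups}

We write $F_m$ for the free pro-$\cC$ group on a set of cardinality $m$ converging to $1$, and $d(G)\in\mathbb{N}\cup\{\infty\}$ for the least number of generators of $G$. Since $\cC$ contains a cyclic group of prime order, $d(F_n)=n$ for $n\in\mathbb{N}$. If $d(G)=\infty$, the \emph{rank} of $G$ is the number of its open normal subgroups. We will use the following facts from \cite[Sec.~2.5]{RZ}.
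\begin{itemize}
\item We have $d(G)\leq n$ if and only if $d(A)\leq n$ for every finite quotient $A$ of $G$.
\item A finitely generated group has only finitely many morphisms to a given finite group, and it is \emph{Hopfian}: its surjective endomorphisms are automorphisms. In particular, any $n$ generators of $F_n$ form a basis.
\item \emph{Gasch\"utz's lemma}: if $B\onto A$ is an epimorphism and $d(B)\leq n$, then every generating $n$-tuple of $A$ lifts to a generating $n$-tuple of $B$.
\end{itemize}
For normal subgroups $N,N'$ of $G$ we identify
\begin{equation}\label{eq: fibre}
G/(N\cap N')=G/N\times_{G/NN'}G/N'.
\end{equation}

A \emph{finite embedding problem} for $G$ is a pair of epimorphisms $\varphi\colon G\onto A$ and $\alpha\colon B\onto A$ with $B\in\cC$. It is \emph{non-trivial} if $\ker(\alpha)\neq 1$. A \emph{weak solution} is a morphism $\gamma\colon G\to B$ with $\alpha\gamma=\varphi$, and a \emph{solution} is a surjective weak solution.

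\begin{defi}
A group $G$ is \emph{$\omega$-free} if every finite embedding problem for $G$ has a solution. It is \emph{projective} if every morphism $G\to A$ lifts along every epimorphism $B\onto A$ of pro-$\cC$ groups.
\end{defi}

A group is projective as soon as all its finite embedding problems have weak solutions (\cite[Lem.~7.6.1]{RZ}). So free groups and $\omega$-free groups are projective. Every epimorphism onto a projective group \emph{splits}, i.e., it has a section that is a morphism. A retract of a projective group is projective.

We denote the free pro-$\cC$ product by $\amalg$. The next lemma is well known.

\begin{lemma}\label{lemma: free product}
If $F$ is free of infinite rank and $P$ is projective, then $F\amalg P$ is $\omega$-free. In particular, $F$ is $\omega$-free.
\end{lemma}
\begin{proof}
Let $(\varphi,\alpha)$ be a finite embedding problem for $F\amalg P$. On $P$, let $\gamma$ be any lift of $\varphi$. Only finitely many basis elements of $F$ lie outside $\ker(\varphi)$, and we send each of them to a preimage under $\alpha$ of its image under $\varphi$. We send finitely many of the other basis elements onto the elements of $\ker(\alpha)$, and the rest to $1$. The resulting weak solution $\gamma$ has $\ker(\alpha)$ in its image, so it is surjective.
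\end{proof}

\begin{lemma}\label{lemma: limits}
Let $(N_i)$ and $(N_i')$ be decreasing families of normal subgroups of $G$, indexed by the same directed set, with intersections $N$ and $N'$.
\begin{enumerate}[{\rm (i)}]
\item Every open subgroup that contains $N$ contains some $N_i$.
\item We have $\bigcap_i HN_i=HN$ for every subgroup $H$, and $\bigcap_iN_iN_i'=NN'$.
\item If all $G/N_i$ are projective, so is $G/N$. If $d(G/N_i)\leq n$ for all $i$, then $d(G/N)\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) and the first half of (ii) follow from compactness. Applying the latter twice gives $\bigcap_iN_iN'_i=\bigcap_j\bigcap_iN_iN'_j=NN'$. By (i), every epimorphism from $G/N$ onto a finite group factors through some $G/N_i$, which gives (iii).
\end{proof}

Writing $G$ as the limit of a surjective inverse system amounts to specifying a downward directed family of normal subgroups with trivial intersection. One cannot prove Theorem A by simply taking all normal subgroups whose quotient is free of finite rank.

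\begin{ex}\label{ex: not directed}
Let $\cC$ be the class of all finite groups. Let $R$ be a normal subgroup of $F_2$ that is not finitely generated as a normal subgroup, for instance, the kernel of an epimorphism onto the pro-$p$ completion of $\Z/p\Z\wr\Z$. The fibre product $H=F_2\times_{F_2/R}F_2$ is isomorphic to $R\rtimes F_2$. It is not finitely generated, because the $R$-components of any set of generators generate $R$ as a normal subgroup of $F_2$. However, $H$ has countable rank and is therefore a quotient of $F_{\aleph_0}$. The two resulting epimorphisms $F_{\aleph_0}\onto F_2$ do not factor through a common finitely generated quotient.
\end{ex}

\subsection{Frattini covers}

An epimorphism $\pi\colon P\onto A$ is a \emph{Frattini cover} if no proper subgroup of $P$ maps onto $A$. Equivalently, $\ker(\pi)$ is contained in the Frattini subgroup $\Phi(P)$. In this case $d(P)=d(A)$, and a morphism $\rho\colon G\to P$ is surjective whenever $\pi\rho$ is. Compositions of Frattini covers are Frattini covers. A Frattini cover $P\onto A$ with $P$ projective is called \emph{universal}. See \cite[Ch.~22]{FJ} for these notions.

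\begin{lemma}\label{lemma: Frattini}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item Let $Q$ be a subgroup and $W$ a normal subgroup of $E$. If $W\subseteq\Phi(Q)$, then $W\subseteq\Phi(E)$.
\item Let $R\onto D$ be a split epimorphism, $A\onto D$ an epimorphism and $P\onto A$ a Frattini cover. Then $R\times_DP\to R\times_DA$ is a Frattini cover.
\item In the situation of Lemma \ref{lemma: limits}, assume that $N_i\subseteq N_i'$ and that $G/N_i\onto G/N'_i$ is a Frattini cover for all $i$. Then $G/N\onto G/N'$ is a Frattini cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H$ be a subgroup with $HW=E$. Then $(H\cap Q)W=Q$, so $H\cap Q=Q$. Thus $W\subseteq H$ and $H=E$.

(ii) The map is surjective. Let $\sigma\colon D\to R$ be a section and write $\bar g$ for the image in $D$ of $g\in P$. The subgroup $Q=\{(\sigma(\bar g),g)\mid g\in P\}$ of $R\times_DP$ is isomorphic to $P$. The kernel of our map is contained in $Q$ and corresponds to $\ker(P\onto A)\subseteq\Phi(P)$. Now apply (i).

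(iii) If $HN'=G$, then $HN'_i=G$ and so $HN_i=G$ for all $i$. By Lemma \ref{lemma: limits} (ii), $HN=G$.
\end{proof}

\begin{lemma}\label{lemma: cover inside}
Let $G$ be projective and let $\varphi\colon G\onto A$ be an epimorphism with $A$ finitely generated. Then there is a normal subgroup $J\subseteq\ker(\varphi)$ of $G$ such that $G/J$ is finitely generated and projective and $G/J\onto A$ is a Frattini cover.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, $G$ has a minimal subgroup $P$ with $\varphi(P)=A$. Then $P\onto A$ is a Frattini cover, so $P$ is finitely generated. As $G$ is projective, there is $\rho\colon G\to P$ with $\varphi\rho=\varphi$. By minimality $\rho(P)=P$, and since $P$ is Hopfian, $\rho|_P$ is an automorphism. Hence $\rho$ is a split epimorphism and $P$ is projective. Take $J=\ker(\rho)$.
\end{proof}

\subsection{Chief factors}

A \emph{chief factor} of $G$ is a quotient $M=N/K$, where $K\subsetneq N$ are normal subgroups of $G$ with no normal subgroup of $G$ strictly between them. If $U$ is an open normal subgroup that contains $K$ but not $N$, then $K=N\cap U$. So $M$ is finite. Every normal subgroup $N\neq 1$ has a quotient that is a chief factor of $G$: choose an open normal subgroup $U$ not containing $N$, and take $K$ maximal among the normal subgroups of $G$ with $N\cap U\subseteq K\subsetneq N$.

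Two chief factors are \emph{isomorphic} if there is an isomorphism between them that commutes with conjugation by $G$. We set
$$I(M)=\{g\in G\mid g \text{ acts on } M \text{ as an inner automorphism of } M\}.$$
This is an open normal subgroup of $G$. It contains $N$ and depends only on the isomorphism class of the chief factor $M$.

\begin{lemma}\label{lemma: chief}
Let $M=N/K$ be a chief factor of $G$ and assume that $G/N$ is projective.
\begin{enumerate}[{\rm (i)}]
\item For every normal subgroup $N'$ with $N\subseteq N'\subseteq I(M)$, there is a normal subgroup $L$ of $G$ with $N\cap L=K$ and $NL=N'$. In particular, $N'/L$ is a chief factor isomorphic to $M$.
\item If $N/K'$ is a chief factor isomorphic to $M$, then the groups $G/K$ and $G/K'$ are isomorphic.
\item If $N/K'$ is a chief factor and $J\subseteq K\cap K'$ is a normal subgroup such that $G/J\onto G/K'$ is a Frattini cover, then $K=K'$.
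\end{enumerate}
\end{lemma}
\begin{proof}
Since $G/K\onto G/N$ splits, there is a subgroup $H$ of $G$ with $HN=G$ and $H\cap N=K$.

(i) If $M$ is not abelian, its centre is trivial. Let $L$ consist of the elements of $N'$ that act trivially on $M$. Then $N\cap L=K$, and $NL=N'$ because $N'$ acts by inner automorphisms. If $M$ is abelian, then $N'$ acts trivially on $M$, and we set $L=N'\cap H$. The group $L/K$ is normalized by $H/K$ and centralized by $M$, so $L$ is normal in $G$. Moreover, $N\cap L=K$ and $NL=N'\cap NH=N'$.

(ii) If $M$ is not abelian, both $K$ and $K'$ are the kernel of the action of $N$ on $M$. If $M$ is abelian, both $G/K$ and $G/K'$ are isomorphic to $M\rtimes G/N$.

(iii) Otherwise $KK'=N$ and so $HK'=HKK'=G$. Then $H/J$ is a proper subgroup of $G/J$ that maps onto $G/K'$, a contradiction.
\end{proof}

\section{Lattices of projective quotients}\label{sec: structure}

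\subsection{Tight diagrams}

Let $(X,\preceq)$ be a partially ordered set in which $\dn x=\{y\in X\mid y\preceq x\}$ is finite for every $x\in X$. A subset $S$ of $X$ is a \emph{lower set} if $\dn x\subseteq S$ for all $x\in S$. Unions and intersections of lower sets are lower sets. The lower sets of the form $\dn x$ are called \emph{principal}. We set $D_x=\dn x\smallsetminus\{x\}$.

A \emph{complex} is a finite non-empty collection $\cD$ of finite lower sets that contains every lower subset of each of its members. For a finite lower set $T$, we denote by $[T]$ the complex of all lower subsets of $T$. If $T\neq\emptyset$, we also have the complex $\partial T=[T]\smallsetminus\{T\}$. For example, $\partial(\dn x)=[D_x]$.

A \emph{diagram} on $\cD$ consists of groups $G_T$ for $T\in\cD$ and morphisms $p_{T',T}\colon G_T\to G_{T'}$ for $T'\subseteq T$, such that $p_{T,T}=\id$ and $p_{T'',T'}\,p_{T',T}=p_{T'',T}$. For a complex $\cE\subseteq\cD$, let $G_\cE\subseteq\prod_{T\in\cE}G_T$ be the group of compatible tuples. Thus
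$$G_{[T]}=G_T\qquad\text{and}\qquad G_{[S]\cup[T]}=G_S\times_{G_{S\cap T}}G_T.$$

\begin{defi}
A diagram on $\cD$ is \emph{tight} if all $G_T$ are projective and, for every non-empty $T\in\cD$, the natural morphism $G_T\to G_{\partial T}$ is surjective if $T$ is principal and a Frattini cover if $T$ is not principal.
\end{defi}

\begin{lemma}\label{lemma: tight}
Consider a tight diagram on $\cD$ and a complex $\cE\subseteq\cD$ with $\bigcup\cE=\bigcup\cD$. Then the projection $G_\cD\to G_\cE$ is a Frattini cover.
\end{lemma}
\begin{proof}
Adding the members of $\cD\smallsetminus\cE$ to $\cE$ one at a time, in order of increasing size, we reduce to the case $\cD=\cE\cup\{U\}$ with $U\notin\cE$. The set $U$ is not empty. It is not principal either, because every $x\in U$ lies in a member of $\cE$ and so $\dn x\in\cE$. Hence $G_U\to G_{\partial U}$ is a Frattini cover. We have $\partial U\subseteq\cE$, and no member of $\cE$ contains $U$. Therefore
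$$G_\cD=G_\cE\times_{G_{\partial U}}G_U.$$
By Lemma \ref{lemma: Frattini} (ii), with $A=D=G_{\partial U}$, it suffices to find a section of $G_\cE\to G_{\partial U}$.

Note that $T\cap U\in\partial U$ for all $T\in\cE$. By induction on $|T|$ we construct morphisms $\sigma_T\colon G_{T\cap U}\to G_T$ for $T\in\cE$, such that $\sigma_T=\id$ if $T\subseteq U$ and
\begin{equation}\label{eq: sections}
p_{T',T}\,\sigma_T=\sigma_{T'}\,p_{T'\cap U,T\cap U}\qquad\text{for all lower sets }T'\subseteq T.
\end{equation}
If $T\subseteq U$, the identity satisfies \eqref{eq: sections}. Otherwise $T\neq\emptyset$. By the induction hypothesis, the right hand sides of \eqref{eq: sections} for $T'\in\partial T$ are compatible, so they define a morphism $G_{T\cap U}\to G_{\partial T}$. Since $G_{T\cap U}$ is projective and $G_T\to G_{\partial T}$ is surjective, this morphism lifts to the required $\sigma_T$.

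The map $(g_T)_{T\in\partial U}\mapsto(\sigma_T(g_{T\cap U}))_{T\in\cE}$ takes values in $G_\cE$ by \eqref{eq: sections}, and it is a section because $\sigma_T=\id$ for $T\in\partial U$.
\end{proof}

\subsection{The construction}

We now exhaust an arbitrary projective group by tight diagrams. As usual, an ordinal is identified with the set of all smaller ordinals.

\begin{prop}\label{prop: construction}
Let $G$ be a projective group. There exist an ordinal $X$, a partial order $\preceq$ on $X$ such that all $\dn x$ are finite and $y\preceq x$ implies $y\leq x$, and normal subgroups $N_T$ (for $T\subseteq X$ a finite lower set) and $L_x$ (for $x\in X$) of $G$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $N_\emptyset=G$, and $N_T\subseteq N_{T'}$ whenever $T'\subseteq T$.
\item The groups $G_T=G/N_T$ are finitely generated. With the natural maps, they form a tight diagram on every complex.
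\item $N_{\dn x}\subseteq L_x\subseteq N_{D_x}$, the quotient $M_x=N_{D_x}/L_x$ is a chief factor of $G$, and $G_{\dn x}\onto G/L_x$ is a Frattini cover.
\item No lower set $T\subsetneq D_x$ satisfies $N_T\subseteq I(M_x)$.
\item The intersection of all $N_T$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
We use transfinite recursion, starting from $N_\emptyset=G$. Each instance of (a)--(d) involves only finitely many elements of $X$, so at limit ordinals we can take the union of the data constructed so far.

Assume that data satisfying (a)--(d) have been constructed on the ordinal $x$, and let $N$ be the intersection of all $N_T$ defined so far. If $N=1$, we stop and set $X=x$. Otherwise we choose a chief factor $M=N/K$. By Lemma \ref{lemma: limits}, the group $G/N$ is projective and there is a finite lower set $D$ with $N_D\subseteq I(M)$. We take $D$ minimal with this property, and we extend the partial order to $x+1$ by declaring $\dn x=D\cup\{x\}$. Lemma \ref{lemma: chief} (i) provides a normal subgroup $L_x$ with
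\begin{equation}\label{eq: Lx}
N\cap L_x=K\qquad\text{and}\qquad NL_x=N_D.
\end{equation}
Then $M_x=N_D/L_x$ is a chief factor isomorphic to $M$, so (d) holds for $x$.

The new finite lower sets are the sets $T=S\cup\{x\}$, where $S$ is an old finite lower set containing $D$. We define $N_T$ by induction on $|S|$.

First let $S=D$, i.e., $T=\dn x$. The group $G/L_x$ is finitely generated because $G_D$ is and $M_x$ is finite. Applying Lemma \ref{lemma: cover inside} to $G\onto G/L_x$, we obtain $N_{\dn x}\subseteq L_x$ such that $G_{\dn x}$ is finitely generated and projective and (c) holds. The map from $G_{\dn x}$ to $G_{\partial(\dn x)}=G_D$ is surjective, as required for tightness.

Now let $S\supsetneq D$. Then $T$ is not principal. The diagram on $\partial T$ has already been defined and is tight. The complex $[S]\cup[\dn x]$ is contained in $\partial T$, and both have union $T$. Consider
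\begin{equation}\label{eq: two covers}
G_{\partial T}\longrightarrow G_S\times_{G_D}G_{\dn x}\longrightarrow G_S\times_{G_D}G/L_x.
\end{equation}
The first map is a Frattini cover by Lemma \ref{lemma: tight}. The second one is a Frattini cover by Lemma \ref{lemma: Frattini} (ii), since $G_D$ is projective and so $G_S\onto G_D$ splits. From $N\subseteq N_S\subseteq N_D$ and \eqref{eq: Lx} we get $N_SL_x=N_D$. By \eqref{eq: fibre}, the group $G$ therefore maps onto the last group in \eqref{eq: two covers}. That group is finitely generated, as it maps onto $G_S$ with finite kernel. It follows that the natural morphism $G\to G_{\partial T}$ is surjective and that $G_{\partial T}$ is finitely generated.

Applying Lemma \ref{lemma: cover inside} to $G\onto G_{\partial T}$, we obtain a normal subgroup $N_T\subseteq\bigcap_{T'\in\partial T}N_{T'}$ such that $G_T$ is finitely generated and projective and $G_T\onto G_{\partial T}$ is a Frattini cover. This completes the construction of data satisfying (a)--(d) on $x+1$.

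The intersection of all $N_T$ is now contained in $N\cap L_x=K\subsetneq N$. As this intersection decreases strictly at every step, the recursion stops, and then (e) holds.
\end{proof}

Given a projective group $G$, we fix data as in Proposition \ref{prop: construction}. For an arbitrary lower set $S\subseteq X$ we define
$$N_S=\bigcap_{T\subseteq S\text{ finite lower set}}N_T\qquad\text{and}\qquad G_S=G/N_S.$$
For finite $S$ this agrees with the previous notation, and $N_X=1$. Every $G_S$ is projective by Lemma \ref{lemma: limits} (iii). If $S$ is the union of a directed family of lower sets $S_i$, then $N_S=\bigcap_iN_{S_i}$.

\begin{prop}\label{prop: lattice}
Let $S$ and $T$ be lower sets.
\begin{enumerate}[{\rm (i)}]
\item We have $N_SN_T=N_{S\cap T}$, and $G_{S\cup T}\onto G/(N_S\cap N_T)$ is a Frattini cover.
\item We have $d(G_{S\cup T})\leq d(G_S)+d(G_T)$.
\item If $x\notin S$ and $D_x\subseteq S$, then $N_S/(N_S\cap L_x)$ is a chief factor isomorphic to $M_x$, and $G_{S\cup\{x\}}\onto G/(N_S\cap L_x)$ is a Frattini cover.
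\end{enumerate}
\end{prop}
\begin{proof}
(i) Assume first that $S$ and $T$ are finite. By Lemma \ref{lemma: tight}, applied to $[S]\cup[T]\subseteq[S\cup T]$, the map $G_{S\cup T}\to G_S\times_{G_{S\cap T}}G_T$ is a Frattini cover. In particular, $G$ maps onto this fibre product, which is therefore $G/(N_S\cap N_T)$. Moreover, for $g\in N_{S\cap T}$ the pair $(gN_S,1)$ is the image of some $h\in G$. Then $h\in N_T$ and $g\in hN_S$, so $N_{S\cap T}=N_SN_T$.

In general, apply the finite case to $S\cap U$ and $T\cap U$, where $U$ runs through the finite lower sets. Then pass to the limit using Lemma \ref{lemma: limits} (ii) and Lemma \ref{lemma: Frattini} (iii).

(ii) By (i) and \eqref{eq: fibre}, it suffices to bound the number of generators of $R=G_S\times_{G_{S\cap T}}G_T$. Choose sections $\sigma_S\colon G_{S\cap T}\to G_S$ and $\sigma_T\colon G_{S\cap T}\to G_T$, and denote images in $G_{S\cap T}$ by a bar. The subgroup $\{(g,\sigma_T(\bar g))\mid g\in G_S\}$ is isomorphic to $G_S$ and contains the kernel of $R\onto G_T$. The subgroup $\{(\sigma_S(\bar h),h)\mid h\in G_T\}$ maps isomorphically onto $G_T$. Together they generate $R$.

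(iii) We apply (i) with $T=\dn x$, so that $S\cap T=D_x$. This gives $N_SN_{\dn x}=N_{D_x}$ and hence $N_SL_x=N_{D_x}$. Thus $N_S/(N_S\cap L_x)$ is isomorphic to $M_x$. By \eqref{eq: fibre}, the map in question is the composition
$$G_{S\cup\{x\}}\longrightarrow G_S\times_{G_{D_x}}G_{\dn x}\longrightarrow G_S\times_{G_{D_x}}G/L_x.$$
Both arrows are Frattini covers, by (i) and Lemma \ref{lemma: Frattini} (ii) respectively.
\end{proof}

A minimal extension of $G_S$ inside $G$ need not be a quotient of $G_{S\cup\{x\}}$ for any single $x$, compatibly with the maps from $G$. The following exchange property says that it can be replaced by an isomorphic group that is. This is where the minimality of $D_x$ is used.

\begin{prop}\label{prop: exchange}
Let $S$ be a lower set and let $N_S/K$ be a chief factor of $G$. Then there is an element $x\in X\smallsetminus S$ such that $S\cup\{x\}$ is a lower set and $G_{S\cup\{x\}}$ is a Frattini cover of a group isomorphic to $G/K$.
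\end{prop}
\begin{proof}
For an ordinal $\beta\leq X$, the set $S_\beta=S\cup\{y\in X\mid y<\beta\}$ is a lower set. Since $N_{S_X}=1$, there is a least $\beta$ with $N_{S_\beta}\subseteq K$. We have $\beta\neq 0$. As $K$ is the intersection of $N_S$ with an open subgroup, Lemma \ref{lemma: limits} (i) shows that $\beta$ is not a limit ordinal. So $\beta=x+1$. With $R=S_x$ we have
$$x\notin R,\qquad D_x\subseteq R,\qquad N_R\not\subseteq K,\qquad N_{R\cup\{x\}}\subseteq K.$$
It follows that $N_RK=N_S$, so $N_R/(N_R\cap K)$ is a chief factor isomorphic to $N_S/K$. By Proposition \ref{prop: lattice} (iii), $N_R/(N_R\cap L_x)$ is a chief factor isomorphic to $M_x$, and $G_{R\cup\{x\}}\onto G/(N_R\cap L_x)$ is a Frattini cover. Lemma \ref{lemma: chief} (iii), with $N=N_R$ and $J=N_{R\cup\{x\}}$, yields $N_R\cap K=N_R\cap L_x$. Consequently, $N_S/K$ is isomorphic to $M_x$.

In particular, $I(M_x)$ contains $N_S$. It also contains $N_{D_x}$, so Proposition \ref{prop: lattice} (i) gives
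$$N_{S\cap D_x}=N_SN_{D_x}\subseteq I(M_x).$$
By Proposition \ref{prop: construction} (d), this forces $D_x\subseteq S$. Hence $S\cup\{x\}$ is a lower set, and Proposition \ref{prop: lattice} (iii) applies to $S$ and $x$. It shows that $G_{S\cup\{x\}}$ is a Frattini cover of $G/(N_S\cap L_x)$ and that $N_S/(N_S\cap L_x)$ is isomorphic to $M_x$, and so to $N_S/K$. By Lemma \ref{lemma: chief} (ii), the group $G/(N_S\cap L_x)$ is isomorphic to $G/K$.
\end{proof}

\subsection{Projective groups as inverse limits}

The finite lower sets already suffice for Theorem B.

\begin{theo}\label{theo: projective}
For a pro-$\cC$ group $G$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $G$ is projective.
\item $G$ is the limit of a surjective inverse system of universal Frattini covers of finite groups.
\item $G$ is the limit of an inverse system of free groups of finite rank.
\end{enumerate}
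\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii) We have $G=\varprojlim G_T$, where $T$ runs through the finite lower sets, and each $G_T$ is projective. We show by induction on $|T|$ that $G_T$ is a Frattini cover of a finite group, i.e., that $\Phi(G_T)$ is open. This is clear for $T=\emptyset$. Otherwise let $x$ be a maximal element of $T$ and $S=T\smallsetminus\{x\}$. By Proposition \ref{prop: lattice} (iii) and the projectivity of $G_S$, the group $G_T$ is a Frattini cover of $E=M\rtimes G_S$ for some finite group $M$. The elements of $\Phi(G_S)$ that centralize $M$ form an open normal subgroup $W$ of $E$. By Lemma \ref{lemma: Frattini} (i), $E\onto E/W$ is a Frattini cover, and hence so is $G_T\onto E/W$.

(ii)$\Rightarrow$(iii) Write $G=\varprojlim_{i\in I}P_i$ with $P_i$ finitely generated and projective and with transition maps $p_{ij}\colon P_j\to P_i$. Replacing $I$ by $I\times\mathbb{N}$, we may assume that $I$ has no maximal element. Choose epimorphisms $\pi_i\colon E_i\onto P_i$, with $E_i$ free of finite rank, and sections $s_i$ of $\pi_i$. The maps $f_{ii}=\id$ and $f_{ij}=s_ip_{ij}\pi_j$ for $i<j$ make $(E_i)$ an inverse system, and $(\pi_i)$ and $(s_i)$ are morphisms of inverse systems. If $(a_i)\in\varprojlim E_i$, then $a_i=f_{ij}(a_j)$ for some $j>i$, so $a_i$ lies in the image of $s_i$ and $s_i\pi_i(a_i)=a_i$. Thus $(\pi_i)$ and $(s_i)$ induce mutually inverse isomorphisms between the limits.

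(iii)$\Rightarrow$(i) A morphism from an inverse limit of profinite groups to a finite group factors through one of the groups of the system (\cite[Lem.~1.1.16]{RZ}). So every finite embedding problem for $G$ has a weak solution.
\end{proof}

\section{Main result}\label{sec: main}

To apply the exchange property, we must be able to realize a prescribed minimal extension of $G_S$ inside $G$. The assumption that $G$ is $\omega$-free, rather than merely projective, is needed only for this.

\begin{lemma}\label{lemma: realize}
Let $G$ be $\omega$-free and let $\pi\colon G\onto Q$ be an epimorphism with $Q$ finitely generated. Let $\psi\colon E\onto Q$ be an epimorphism whose kernel $M$ is a finite minimal normal subgroup of $E$. Then there is an epimorphism $\rho\colon G\onto E$ with $\psi\rho=\pi$.
\end{lemma}
\begin{proof}
Choose an open normal subgroup $U$ of $E$ with $U\cap M=1$, and set $B=E/U$ and $A=E/UM$. Then $E=B\times_AQ$ by \eqref{eq: fibre}. The kernel of $B\onto A$ is a minimal normal subgroup of $B$, which we identify with $M$. Let $\varphi$ be the composition $G\onto Q\onto A$.

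Choose an integer $r>|\Hom(Q,B)|$. The $r$-fold fibre product $B\times_A\dots\times_AB$ lies in $\cC$, so $\varphi$ lifts to an epimorphism from $G$ onto it. The components $\gamma_1,\dots,\gamma_r\colon G\onto B$ of this epimorphism are pairwise distinct because $M\neq 1$. Hence one of them, say $\gamma$, does not factor through $\pi$. Then $\gamma(\ker(\pi))$ is a non-trivial normal subgroup of $B$ contained in $M$, so it equals $M$. The image of $\rho=(\gamma,\pi)\colon G\to B\times_AQ$ thus contains $\ker(\psi)$ and maps onto $Q$. So $\rho$ is surjective.
\end{proof}

\begin{theo}\label{theo: main}
For a pro-$\cC$ group $G$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $G$ is the limit of a surjective inverse system of free groups of finite rank.
\item $G$ is the limit of a surjective inverse system of free groups.
\item $G$ is free of finite rank or $\omega$-free.
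\end{enumerate}
\end{theo}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), say $G=\varprojlim E_i$. If the numbers $d(E_i)$ are bounded by an integer, choose $i$ with $d(E_i)$ maximal. By the Hopf property, $E_j\onto E_i$ is an isomorphism for all $j\geq i$, so $G$ is free of finite rank. Otherwise, let $(\varphi\colon G\onto A,\ \alpha\colon B\onto A)$ be a finite embedding problem. Then $\varphi$ factors through some $E_i$ with $d(E_i)\geq d(B)$. The induced embedding problem for $E_i$ has a solution, by Gasch\"utz's lemma if $d(E_i)$ is finite and by Lemma \ref{lemma: free product} if not. Composing it with $G\onto E_i$, we see that $G$ is $\omega$-free.

It remains to prove (i) for an $\omega$-free group $G$. Since $G$ is projective, we can fix data as in Proposition \ref{prop: construction}. Let $\mathcal{T}$ be the set of all lower sets $T\subseteq X$ such that $G_T$ is free of finite rank. We claim that every lower set $S$ with $d(G_S)<\infty$ is contained in a member of $\mathcal{T}$.

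Fix an integer $n\geq d(G_S)$. By Lemma \ref{lemma: limits} (iii), the collection of lower sets $T\supseteq S$ with $d(G_T)\leq n$ is closed under unions of non-empty chains. Let $T$ be a maximal member and choose an epimorphism $F_n\onto G_T$. Suppose that its kernel $R$ is non-trivial. Take a chief factor $R/R'$ of $F_n$ and set $E=F_n/R'$. By Lemma \ref{lemma: realize}, the map $G\onto G_T$ lifts to an epimorphism $G\onto E$. If $K$ is its kernel, then $N_T/K$ is a chief factor of $G$. Proposition \ref{prop: exchange} now provides a lower set $T\cup\{x\}\supsetneq T$ with
$$d(G_{T\cup\{x\}})=d(G/K)=d(E)\leq n.$$
This contradicts the maximality of $T$. So $G_T\cong F_n$, and the claim is proved.

By the claim and Proposition \ref{prop: lattice} (ii), the set $\mathcal{T}$ is directed. By the claim and Proposition \ref{prop: construction} (b), every finite lower set is contained in a member of $\mathcal{T}$, so $\bigcap_{T\in\mathcal{T}}N_T=1$. Hence $G=\varprojlim_{T\in\mathcal{T}}G_T$.
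\end{proof}

We can now answer the question of the introduction for every variety. No novelty is claimed for the non-free $\omega$-free group in the proof (compare \cite[Ex.~9.1.14]{RZ} and \cite{Jarden}). The new point is that it is a limit of free groups of finite rank.

\begin{cor}\label{cor: varieties}
All limits of surjective inverse systems of free pro-$\cC$ groups of finite rank are free if and only if there is a prime $p$ such that $\cC$ consists of $p$-groups. Otherwise, there are non-free limits of every uncountable rank.
\end{cor}
\begin{proof}
Assume that $\cC$ consists of $p$-groups and let $G$ be such a limit. Then $G/\Phi(G)\cong(\Z/p\Z)^m\cong F_m/\Phi(F_m)$ for some cardinal $m$. This isomorphism lifts to a morphism $F_m\to G$, which is a Frattini cover. It splits because $G$ is projective, so it is an isomorphism.

Otherwise $\cC$ contains $\Z/p\Z$ and $\Z/q\Z$ for two distinct primes $p$ and $q$. Let $\kappa$ be uncountable and let $P$ be the maximal pro-$q$ quotient of $F_\kappa$. Then $P$ is projective: in a finite embedding problem $(\varphi,\alpha\colon B\onto A)$ for $P$, a Sylow $q$-subgroup of $B$ maps onto $A$, and a lift of $F_\kappa\onto A$ to this subgroup factors through $P$. By Lemma \ref{lemma: free product} and Theorem \ref{theo: main}, $G=F_{\aleph_0}\amalg P$ is the limit of a surjective system of free groups of finite rank. It has rank $\kappa$, but $\Hom(G,\Z/p\Z)=\Hom(F_{\aleph_0},\Z/p\Z)$ is countable. So $G$ is not free.
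\end{proof}

The systems in row 3 of the table have the additional property that the largest common quotient of any two of their members is again free. This property is exactly what is needed for a positive answer. We use the following criterion (\cite[Prop.~3.5.11]{RZ}): a group with exactly $m$ open normal subgroups, where $m$ is infinite, is free of rank $m$ if each of its non-trivial finite embedding problems has $m$ solutions.

\begin{prop}\label{prop: free}
A pro-$\cC$ group $G$ is free if and only if it has a downward directed set $\cN$ of normal subgroups with trivial intersection, such that $G/NN'$ is free of finite rank for all $N,N'\in\cN$.
\end{prop}
\begin{proof}
Let $G$ be free on a set $Z$ converging to $1$. For a finite subset $Y$ of $Z$, let $N(Y)$ be the normal subgroup generated by $Z\smallsetminus Y$. Then $G/N(Y)$ is free on $Y$ and $N(Y)N(Y')=N(Y\cap Y')$. So the groups $N(Y)$ form a set $\cN$ as required.

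Conversely, let $\cN$ be given. By Theorem \ref{theo: main} we may assume that $G$ is $\omega$-free. Let $m$ be its rank, let $(\varphi,\alpha\colon B\onto A)$ be a non-trivial finite embedding problem and let $\gamma_0$ be a solution. The set $\cN_0=\{N\in\cN\mid N\subseteq\ker(\gamma_0)\}$ is downward directed with trivial intersection. It is infinite because $G$ is not finitely generated. Every open normal subgroup contains a member of $\cN_0$, and each member is contained in only countably many open normal subgroups. Thus $|\cN_0|\geq m$.

For $N\in\cN_0$ let $\Sol(N)$ be the finite set of solutions that are trivial on $N$. We show that $\Sol(N)\neq\Sol(N')$ for distinct $N,N'\in\cN_0$. We may assume $N'\not\subseteq N$. By the Hopf property, the rank $n$ of $G/N$ is then larger than the rank $r$ of $G/NN'$. By Gasch\"utz's lemma, $G/N$ has a basis $z_1,\dots,z_n$ such that $z_1,\dots,z_r$ map to a basis of $G/NN'$ and $z_{r+1},\dots,z_n$ map to $1$. As $\gamma_0$ is trivial on $NN'$, we have $\gamma_0(z_n)=1$. Define $\gamma\colon G/N\to B$ by $\gamma(z_i)=\gamma_0(z_i)$ for $i<n$ and $\gamma(z_n)=b$, where $1\neq b\in\ker(\alpha)$. Then $\gamma\in\Sol(N)$. Since $\gamma$ is not trivial on $NN'$, it does not lie in $\Sol(N')$.

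So the set of solutions has at least $m$ finite subsets and hence at least $m$ elements. It cannot have more, and the criterion shows that $G$ is free.
\end{proof}

\subsection{Counting the limits}

From now on $\cC$ is the class of all finite groups. Every profinite group $H$ has a universal Frattini cover $\widetilde H$, and it has the same rank as $H$ (\cite[Ch.~22]{FJ}). We set
$$G(H)=F_{\aleph_0}\amalg\widetilde H.$$
By Lemma \ref{lemma: free product} and Theorem \ref{theo: main}, $G(H)$ is the limit of a surjective inverse system of free profinite groups of finite rank. If $H$ has uncountable rank $\kappa$, then so does $G(H)$.

To tell these groups apart, we attach to a profinite group $G$ the $\mathbb{F}_2$-vector space $V(G)=\Hom(G,\{\pm1\})$ and its subset
$$\Omega(G)=\{\chi\in V(G)\mid \chi \text{ has uncountably many lifts along } \operatorname{sgn}\colon S_3\onto\{\pm 1\}\}.$$
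If $G$ is free of uncountable rank, then $\Omega(G)=V(G)$.

\begin{lemma}\label{lemma: invariant}
We have $V(G(H))=V(F_{\aleph_0})\times V(H)$ and $\Omega(G(H))=V(F_{\aleph_0})\times\Omega(H)$.
\end{lemma}
\begin{proof}
All subgroups of $S_3$ have trivial Frattini subgroup. So every morphism from $\widetilde H$ to $A\in\{\{\pm1\},S_3\}$ factors through $H$, and $\Hom(G(H),A)=\Hom(F_{\aleph_0},A)\times\Hom(H,A)$. Finally, the set of lifts of any element of $V(F_{\aleph_0})$ is non-empty and countable.
\end{proof}

The failure of freeness need not be visible from the list of quotients.

\begin{ex}
Let $\kappa$ be uncountable, let $H=F_\kappa\times\{\pm1\}$ and let $\chi\in V(H)$ be the second projection. A lift of $\chi$ maps $F_\kappa$ to a group of even permutations that commutes with a transposition, so it is trivial on $F_\kappa$. Thus $\chi\notin\Omega(H)$, and $G(H)$ is not free. However, $G(H)$ has rank $\kappa$ and maps onto $F_\kappa$, so it has the same quotients as $F_\kappa$.
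\end{ex}

\begin{theo}\label{theo: many}
Let $\kappa$ be an uncountable cardinal. Up to isomorphism, there are exactly $2^\kappa$ non-free profinite groups of rank $\kappa$ that are limits of surjective inverse systems of free profinite groups of finite rank.
\end{theo}
\begin{proof}
A group of rank $\kappa$ is the quotient of $F_\kappa$ by an intersection of open normal subgroups, so there are at most $2^\kappa$ of them.

Let $\Gamma$ be a simple graph with $\kappa$ vertices and without triangles, in which every vertex has degree at least $2$. Let $W$ be the $\mathbb{F}_2$-vector space with a basis $(e_v)$ indexed by the vertices, and set
$$\Omega=\{e_v\mid v\text{ a vertex}\}\cup\{e_v+e_w\mid \{v,w\}\text{ an edge}\}\subseteq W.$$
The profinite group $A=\Hom(W,\{\pm1\})$ satisfies $V(A)=W$. For $\chi\in W$ let $Z_\chi$ be the group $\Z/3\Z$ with $A$ acting through $\chi$. Define
$$Z=\prod_{\chi\in\Omega}Z_\chi^{\,\kappa}\qquad\text{and}\qquad H_\Gamma=Z\rtimes A.$$
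Then $H_\Gamma$ has rank $\kappa$ and $V(H_\Gamma)=W$. A lift of $\chi\in W$ to $S_3$ consists of a lift on $A$, for which there are one or three choices, and an $A$-equivariant morphism $Z\to Z_\chi$. If $\chi\in\Omega$, the projections provide $\kappa$ such morphisms. If $\chi\notin\Omega$, every such morphism is trivial on all factors of $Z$ and hence trivial. So $\Omega(H_\Gamma)=\Omega$. As $0\notin\Omega$, the group $G=G(H_\Gamma)$ is not free.

We claim that $G$ determines $\Gamma$. First, $\Omega+u\neq\Omega$ for every non-zero $u\in W$. Indeed, suppose $\Omega+u=\Omega$ and choose a vertex $v$ outside the support of $u$. Then $e_v+u\in\Omega$ forces $u=e_w$ for some $w$, and so $0=e_w+u\in\Omega$, which is false. By Lemma \ref{lemma: invariant}, $V(F_{\aleph_0})$ is therefore the group of all translations of $V(G)$ that preserve $\Omega(G)$. Dividing by it, we recover the pair $(W,\Omega)$ from $G$.

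Call a three-element subset of $\Omega$ with sum $0$ a line. Since $\Gamma$ has no triangles, the lines are the sets $\{e_v,e_w,e_v+e_w\}$, where $\{v,w\}$ is an edge. So the $e_v$ are exactly the elements of $\Omega$ that lie on at least two lines. Two vertices $v,w$ are adjacent if and only if $e_v+e_w\in\Omega$. This proves the claim.

It remains to see that there are $2^\kappa$ isomorphism classes of graphs $\Gamma$ as above. It is well known that there are $2^\kappa$ isomorphism classes of simple graphs $\Gamma_0$ with $\kappa$ vertices. Let $\Gamma_1$ be obtained from $\Gamma_0$ by adding four vertices adjacent to all other vertices, and let $\Gamma$ be obtained from $\Gamma_1$ by subdividing every edge once. Then $\Gamma$ has the required properties. We recover $\Gamma_1$ from $\Gamma$ as the set of vertices of degree at least $3$, two of them being adjacent if they have a common neighbour. We recover $\Gamma_0$, up to isomorphism, by deleting from $\Gamma_1$ any four vertices that are adjacent to all others.
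\end{proof}

\begin{rem}
A pseudo algebraically closed field is Hilbertian if and only if its absolute Galois group is $\omega$-free. One direction is due to Roquette (see \cite[Ch.~27]{FJ}). The other is due to Fried and V\"olklein \cite{FV} in characteristic zero and to Pop \cite{Pop} in general. By Theorem \ref{theo: main}, such a field is therefore Hilbertian if and only if its separable closure is a directed union of Galois extensions whose Galois groups are free profinite groups of finite but unbounded rank.
\end{rem}

\subsection{Open Questions}

Free pro-$\cC$ groups are also studied for classes $\cC$ that are not closed under subgroups, such as Mel'nikov formations. We do not know if Theorem \ref{theo: main} holds in that generality. Our proof relies on minimal supplements (Lemma \ref{lemma: cover inside}) and on lifting non-surjective morphisms (Lemma \ref{lemma: tight}), and both steps use that $\cC$ is closed under subgroups.

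\begin{thebibliography}{Mel80}

\bibitem[Bar23]{BarOn}
T.~Bar-On, \emph{Profinite completion of free pro-$\mathcal{C}$ groups}, arXiv:2301.12982, 2023.

\bibitem[FJ08]{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, Berlin, 2008.

\bibitem[FV92]{FV}
M.~D. Fried and H.~V\"olklein, \emph{The embedding problem over a Hilbertian PAC-field}, Ann. of Math. (2) \textbf{135} (1992), 469--481.

\bibitem[Gas62]{Gaschuetz}
W.~Gasch\"utz, \emph{Praefrattinigruppen}, Arch. Math. \textbf{13} (1962), 418--426.

\bibitem[Har25]{Haran}
D.~Haran, \emph{Fundaments of epimorphisms of profinite groups}, arXiv:2509.11296, 2025.

\bibitem[Hil81]{Hill}
P.~Hill, \emph{The third axiom of countability for abelian groups}, Proc. Amer. Math. Soc. \textbf{82} (1981), 347--350.

\bibitem[Hir03]{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

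\bibitem[Iwa53]{Iwasawa}
K.~Iwasawa, \emph{On solvable extensions of algebraic number fields}, Ann. of Math. (2) \textbf{58} (1953), 548--572.

\bibitem[Jar95]{Jarden}
M.~Jarden, \emph{On free profinite groups of uncountable rank}, Contemp. Math. \textbf{186} (1995), 371--383.

\bibitem[Laz69]{Lazard}
D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem[Mel80]{Melnikov}
O.~V. Mel'nikov, \emph{Projective limits of free profinite groups} (Russian), Dokl. Akad. Nauk BSSR \textbf{24} (1980), 968--970.

\bibitem[Pop96]{Pop}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[RZ10]{RZ}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second edition, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
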